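\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{tikz}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{R}P}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{On realizability of GKM graphs and homology cobordism of $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that an orientable GKM graph with free equivariant cohomology need not come from a manifold, even with rational coefficients, and that the realization problem contains a problem of smooth four-dimensional topology. To a torus graph we attach a class with coefficients in the rational homology cobordism group of $3$-manifolds. Up to valence seven it is the only obstruction to a realization with connected stabilizers. For every amphichiral $\ZZ/2$-homology $3$-sphere $Y$ we construct a signed graph which is realizable, with arbitrary stabilizers, if and only if $Y$ bounds a smooth rational homology ball. In particular some GKM graphs are realized by topological manifolds but by no smooth one. A second obstruction yields a non-realizable example of valence four.
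\end{abstract}

\section{Introduction}

Let a compact torus $T$ act smoothly on a closed, connected, orientable manifold $M$, with finitely many fixed points, and such that the orbits of dimension at most one make up finitely many $2$-spheres. These spheres and their weights are recorded in a labeled graph, the \emph{graph of $M$}. If in addition $H^{odd}(M;\QQ)=0$, then $M$ is a \emph{(rational) GKM manifold}, and its cohomology can be computed from the graph \cite{GKM}. Guillemin and Zara \cite{GZ} turned the properties of such graphs into the definition of an abstract GKM graph. We call an abstract GKM graph \emph{realizable} if it is the graph of a GKM manifold. The realization problem asks for a description of the realizable graphs.

There are two known necessary conditions: the graph must be orientable, and its equivariant graph cohomology must be a free $H^*(BT;\QQ)$-module. We call such graphs \emph{admissible}. Goertsches, Konstantis and Zoller proved that the cohomology of an admissible graph satisfies Poincar\'e duality, and that every admissible $3$-valent $T^2$-graph is realizable \cite{GKZ6,GKZor}. In \cite{GKZor} they ask for a list of combinatorial conditions equivalent to realizability. Every abstract GKM graph comes from a finite $T$-CW-complex with the correct equivariant cohomology \cite{Zoller}. Further obstructions are known if one demands more of the manifold, namely vanishing odd \emph{integral} cohomology \cite{GKZsw} or a Hamiltonian structure \cite{HM}. To our knowledge no admissible graph was known to be non-realizable in the above sense.

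The purpose of this article is to show that admissibility is not sufficient, and that what is missing is in part a question about smooth $4$-manifolds. This happens already for \emph{torus graphs}, whose labels at each vertex form a basis of the weight lattice. Let $\Theta_3$ be the group of rational homology $3$-spheres modulo those that bound smooth rational homology $4$-balls. Our main result is

\begin{thm}\label{thm:main}
Let $Y$ be a rational homology $3$-sphere such that $H_1(Y;\ZZ)$ has odd order. Assume that $Y$ admits an orientation reversing diffeomorphism or, more generally, has finite order in $\Theta_3$. Then there is an admissible signed $7$-valent torus graph $\Gamma_Y$, a finite covering of the graph of $\CC P^7$, for which the following conditions are equivalent:
\begin{enumerate}
\item $\Gamma_Y$ is realizable.
\item $\Gamma_Y$ is realizable by a simply-connected GKM manifold with connected stabilizers.
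\item $Y$ bounds a smooth rational homology $4$-ball.
\end{enumerate}
\end{thm}

Applying this to the lens space $L(5,2)$, and to a manifold found by Hedden, Kim and Livingston \cite{HKL}, we obtain

\begin{cor}\label{cor:main}
\begin{enumerate}[(i)]
\item For every $d\geq 7$ there is an admissible signed $d$-valent torus graph which is not realizable.
\item There is a signed $7$-valent torus graph which is not realizable, but which is the graph of a locally standard action on a closed, simply-connected \emph{topological} manifold with vanishing odd rational cohomology.
\end{enumerate}
\end{cor}

Thus no list of conditions that hold for all locally linear topological actions can characterize the realizable graphs.

The proof of Theorem \ref{thm:main} rests on an invariant. The faces of a $d$-valent torus graph $\Gamma$ are dual to the simplices of a complex $S_\Gamma$ of dimension $d-1$. If $\Gamma$ is admissible, then each $4$-valent face determines a rational homology $3$-sphere, and together these define a class
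\[
\theta(\Gamma)\in \widetilde H_{d-5}(S_\Gamma;\Theta_3)
\]
(Definition \ref{defn:theta}). For actions with connected stabilizers it solves the realization problem up to valence seven.

\begin{thm}\label{thm:criterion}
Let $\Gamma$ be an admissible $d$-valent torus graph with $\widetilde H_i(S_\Gamma;\ZZ)=0$ for $i\leq d-7$; this is automatic for $d\leq 7$. Then $\Gamma$ is realizable by a GKM manifold with connected stabilizers if and only if $\theta(\Gamma)=0$. For $d\neq 4$ the manifold can be chosen simply-connected.
\end{thm}

In particular every admissible torus graph of valence at most five is realizable. For connected stabilizers this bound is sharp (Proposition \ref{prop:six}).

The main difficulty in Theorem \ref{thm:main} is that a rational GKM manifold may have many finite stabilizers which are invisible in its graph. They create cone points in the four-dimensional faces of the orbit space, and these could absorb $\theta(\Gamma)$. We show that, apart from cones on $\RP^3$, such points are organized in \emph{integral} cycles (Theorem \ref{thm:necessary}). They are therefore not seen by torsion cohomology classes, whereas $\theta(\Gamma)$ can be.

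In rank two we find a different, purely combinatorial obstruction (Proposition \ref{prop:even}). It shows that the realization theorem of \cite{GKZ6,GKZor} fails in the next valence.

\begin{thm}\label{thm:four}
There is an admissible $4$-valent $T^2$-GKM graph with six vertices which is not the graph of any closed orientable $T^2$-manifold, regardless of its cohomology.
\end{thm}

The class $\theta$ is the rational analogue of the obstruction of Cohen, Sato and Sullivan to resolving a homology manifold \cite{Cohen,Sato,Sullivan}, which is familiar from the triangulation problem \cite{GS}. The inductive scheme of Section \ref{sec:sufficient} comes from this theory and from Davis's construction of manifolds with acyclic faces \cite{Davis}. The dictionary between torus manifolds, torus graphs and face rings is due to Maeda, Masuda and Panov \cite{MP,MMP}. Homology $3$-spheres also appear as boundaries of orbit spaces of torus manifolds in \cite{Solomadin}. We do not obtain a criterion for all graphs; for instance, we do not know whether every admissible torus graph of valence six is realizable when disconnected stabilizers are allowed.

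The article is organized as follows. Section 2 fixes notation and collects facts on torus graphs. Section 3, which is independent of the later sections, treats rank two. In Section 4 we define $\theta$ and construct manifolds when it vanishes. Section 5 derives the restrictions on $\theta$ imposed by an arbitrary realization. In Section 6 we construct the graphs $\Gamma_Y$ and prove Theorem \ref{thm:main} and Corollary \ref{cor:main}.

\section{Preliminaries}

Coefficients are rational unless stated otherwise. We use the conventions of \cite{GKZor}. A $d$-valent $T^k$-GKM graph is a finite connected $d$-valent graph $\Gamma$ with labels $\alpha(e)\in\ZZ^k/\{\pm1\}$, such that the labels of the set $E_v$ of edges at a vertex $v$ are pairwise linearly independent, and such that there is a compatible connection $\nabla$. After choosing a lift $\tilde\alpha(e)\in\ZZ^k$ of each label, compatibility means that
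\[
\tilde\alpha(\nabla_ef)\in\varepsilon(e,f)\,\tilde\alpha(f)+\ZZ\,\tilde\alpha(e),\qquad \varepsilon(e,f)\in\{\pm1\},
\]
for all $e\neq f$ in $E_v$. The graph is \emph{orientable} if the signs $\eta(e)=-\prod_{f\neq e}\varepsilon(e,f)$ multiply to $1$ along each closed edge path. In a \emph{signed} graph the oriented edges have labels in $\ZZ^k$, reversing an edge changes the sign of its label, and the congruences hold without signs.

Let $R=H^*(BT)$. The equivariant cohomology $H^*_T(\Gamma)$ consists of the tuples in $R^{V(\Gamma)}$ whose entries at the ends of each edge $e$ are congruent modulo $\alpha(e)$, and $H^*(\Gamma)=H_T^*(\Gamma)\otimes_R\QQ$. The module $H^*_T(\Gamma)$ is always free for $k=2$. Whenever it is free, $\Gamma$ is orientable if and only if $H^{2d}(\Gamma)\neq0$ \cite[Theorem 1.1]{GKZor}.

\begin{defn}
A \emph{torus graph} is a $d$-valent $T^d$-GKM graph whose labels at each vertex form a basis of $\ZZ^d$. Any $j$ edges at a vertex lie in a unique connected $j$-valent subgraph whose labels belong to the span of their labels. These subgraphs are the \emph{faces} of $\Gamma$. For a face $F$ we write $|F|$ for its valence and $T_F$ for the common kernel of its labels, a subtorus of dimension $d-|F|$.
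\end{defn}

The faces containing a given face form a Boolean lattice. Hence there is a regular cell complex $S_\Gamma$, made of simplices, with one simplex $\sigma_F$ of dimension $d-1-|F|$ for each face $F$, and with inclusions reversed. The empty simplex corresponds to $\Gamma$. The link of $\sigma_F$ is the complex $S_F$ of the torus graph $F$.

\begin{lem}\label{lem:admissible}
A torus graph $\Gamma$ is admissible if and only if, for each face $F$ including $\Gamma$, the complex $S_F$ has the rational homology of a sphere of dimension $|F|-1$.
\end{lem}
\begin{proof}
By \cite{MMP}, $H^*_T(\Gamma)$ is the face ring of $S_\Gamma$, and the generators of $R$ form a system of parameters. So it is free over $R$ if and only if it is Cohen--Macaulay. By Reisner's criterion for simplicial posets \cite{Stanley,MMP}, this means that the reduced homology of each $S_F$ is concentrated in the top degree. In this case $\dim H^{2d}(\Gamma)=\dim\widetilde H_{d-1}(S_\Gamma)$, so $\Gamma$ is orientable if and only if the pseudomanifold $S_\Gamma$ is. Finally, each $S_F$ is a strongly connected pseudomanifold, and it inherits an orientation from $S_\Gamma$.
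\end{proof}

The next lemma is a version of Alexander's branched covering construction \cite{Alexander}.

\begin{lem}\label{lem:cover}
Let $X$ be a triangulated closed rational homology $n$-manifold, $n\geq2$, with the rational homology of $S^n$. Then a subdivision of $X$ is isomorphic to $S_\Gamma$ for an admissible signed torus graph $\Gamma$ which covers the graph of $\CC P^{n+1}$.
\end{lem}
\begin{proof}
Color the vertices of the barycentric subdivision by $0,\dots,n$ according to dimension. Call an $n$-simplex black if the order of its colors agrees with a fixed orientation of $X$. Of two adjacent $n$-simplices exactly one is black. Subdivide each black simplex by a new interior vertex of color $n+1$. Now every $n$-simplex misses exactly one color $a$, and its neighbor opposite to the vertex of color $b$ misses $b$.

Let $\Gamma$ be the dual graph. Label an edge leading from a simplex missing $a$ to one missing $b$ by $t_b-t_a$, in the lattice $\{\sum c_it_i\mid\sum c_i=0\}\cong\ZZ^{n+1}$. This is a covering of the signed graph of $\CC P^{n+1}$, hence a signed torus graph. Links in $X$ are strongly connected rational homology spheres. So the faces of $\Gamma$ are the subgraphs spanned by the $n$-simplices containing a given simplex, and Lemma \ref{lem:admissible} applies.
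\end{proof}

For $j\geq3$, let $\Theta_j$ be the abelian group of closed oriented smooth $j$-manifolds with the rational homology of $S^j$ under connected sum, modulo those which bound a \emph{rational ball}, i.e.\ a compact oriented smooth $\QQ$-acyclic manifold. We will use three standard facts.
\begin{itemize}
\item One has $[\Sigma_1]+\dots+[\Sigma_r]=0$ if and only if the disjoint union of the $\Sigma_i$ bounds a compact oriented manifold that acquires the rational homology of $S^{j+1}$ when its boundary components are coned off.
\item For $j=3$ it suffices to find such a manifold in the PL category, as PL $4$-manifolds are smoothable.
\item The order of $H_1(Y;\ZZ)$ modulo squares defines a homomorphism $\Theta_3\to\QQ^\times/(\QQ^\times)^2$.
\end{itemize}

\section{An obstruction in rank two}

In this section $T=T^2$. Call an edge \emph{even} if its label lies in $2\ZZ^2$. Transport along an even edge preserves labels modulo $2$. An \emph{even cycle} is a $2$-valent component $c$ of the subgraph of even edges. For each of the three nonzero classes $\chi\in(\ZZ/2)^2$, the number $n_\chi$ of edges at a vertex of $c$ with label congruent to $\chi$ is independent of the vertex. We call the triple $(n_\chi)$ the \emph{type} of $c$. Traversing $c$ once, we put
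\[
\eta_\chi(c)=\prod_{e\in c}\ \prod_{f\in E_{i(e)},\ \alpha(f)\equiv\chi}\varepsilon(e,f),
\]
where $i(e)$ is the initial vertex of $e$.

\begin{prop}\label{prop:even}
Let $\Gamma$ be the graph of a closed orientable $T^2$-manifold $M$. Then, for each $\chi$, the product of the signs $\eta_\chi(c)$ over all even cycles of a given type is $1$.
\end{prop}
\begin{proof}
Let $H\cong(\ZZ/2)^2$ be the $2$-torsion subgroup of $T$, and regard the $\chi$ as its characters. Let $N$ be a four-dimensional component of $M^H$ containing a fixed point. Its normal bundle splits under $H$ into three real bundles $\nu_\chi$ of rank $2n_\chi$. The orbits of dimension at most one in $N$ form necklaces of spheres, which correspond to even cycles of type $(n_\chi)$. Every even cycle occurs for one such $N$, so it suffices to consider the product over the cycles in $N$.

Over the sphere of an even edge $e$, the identity component of $\ker\alpha(e)$ acts on $\nu_\chi$ without nonzero fixed vectors and thereby orients it. At the two poles $\nu_\chi$ is also oriented by the chosen lifts. Comparing these orientations shows that $\eta_\chi(c)$ is the monodromy of the line bundle $\det\nu_\chi$ around the necklace of $c$.

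Let $H_0\supset H$ be the kernel of the action on $N$. Near the necklaces $T/H_0$ acts in a locally standard way. Any other point $y\in N$ has a finite stabilizer $T_y$, and $T_y/H_0$ acts faithfully on a two-dimensional slice in $N$. So $N/T$ is a compact surface. Its boundary consists of the even cycles and of \emph{mirror circles}, along which $T_y$ contains a reflection of the slice.

Suppose that $g\in T_y\setminus H$ has order a power of two. Then some power $u$ of $g$ has order four. The involution $u^2$ acts as $-1$ on two of the bundles $\nu_\chi$. On these two, $u$ is a complex structure commuting with $T_y$, so $T_y$ preserves their orientations. As $M$ is orientable, the determinant of an element of $T_y$ on the third bundle equals its determinant on the slice. Elements of $H$ and elements of odd order preserve all orientations. It follows that an element of $T_y$ which preserves the orientation of the slice preserves that of every $\nu_\chi$. Hence $\det\nu_\chi$ descends to a line bundle on the interior of $N/T$.

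Now let $y$ lie over a mirror circle. The abelian group $T_y/H_0\subset O(2)$ is $\ZZ/2$ or $(\ZZ/2)^2$. In the second case $T_y$ would contain all elements of order four. By the previous paragraph it would then preserve the orientations of all three $\nu_\chi$, and hence of the slice, which is absurd. So the stabilizer is constant along the mirror circle. It contains a reflection of the slice whose order is a power of two, and hence an element of order four. The latter orients two of the $\nu_\chi$ over the whole circle. Consider a parallel loop in the interior of $N/T$ and lift it to a loop in $N$. Along the lift both $TN$ and $TM$ are orientable, so the third $\nu_\chi$ is orientable as well.

Thus $\det\nu_\chi$ has trivial monodromy along the loops parallel to mirror circles, and monodromy $\eta_\chi(c)$ along the loop parallel to $c$. The sum of all these loops is null-homologous modulo $2$, which proves the claim.
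\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
Consider the following graph, in which each double edge carries the two labels $(2,0)$ and $(0,2)$.
\begin{center}
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=2pt}]
\node[dot,label=left:$v_0$] (v0) at (0,0) {};
\node[dot,label=above:$v_1$] (v1) at (-2,1.8) {};
\node[dot,label=below:$v_2$] (v2) at (-2,-1.8) {};
\node[dot,label=right:$w_0$] (w0) at (4,0) {};
\node[dot,label=above:$w_1$] (w1) at (6,1.8) {};
\node[dot,label=below:$w_2$] (w2) at (6,-1.8) {};
\draw[very thick] (v0)--(v1)--(v2)--(v0);
\draw[very thick] (w0)--(w1)--(w2)--(w0);
\draw[very thick] (v0) to[bend left=12] (w0);
\draw[very thick] (v0) to[bend right=12] (w0);
\draw[very thick] (v1) to[bend left=6] (w1);
\draw[very thick] (v1) to[bend right=6] (w1);
\draw[very thick] (v2) to[bend left=6] (w2);
\draw[very thick] (v2) to[bend right=6] (w2);
\node at (-0.2,1) {$(1,2)$};
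\node at (-0.2,-1) {$(2,1)$};
\node at (-2.8,0) {$(1,-1)$};
\node at (4.05,1) {$(-1,2)$};
\node at (4.05,-1) {$(-2,1)$};
\node at (7,0) {$(-1,-1)$};
\end{tikzpicture}
\end{center}
We use the displayed vectors as lifts. Along an edge of a triangle, the connection matches the remaining edges of that triangle, and it matches the even edges with equal labels. Along an even edge, it fixes the parallel edge and matches corresponding edges of the two triangles. The labels on the right arise from those on the left by $(a,b)\mapsto(-a,b)$, and
\[
(-a,b)\equiv(a,b) \bmod (2,0),\qquad (-a,b)\equiv-(a,b)\bmod(0,2).
\]
So the connection is compatible. All even edges have $\eta=-1$. In both triangles the edges $01$, $02$, $12$ have $\eta=-1,+1,-1$. A closed path uses an even number of even edges and projects to a closed path in the triangle. Hence the graph is orientable, and it is admissible because $k=2$.

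The three double edges are even cycles of pairwise different types. For the one joining $v_0$ and $w_0$, and $\chi=(1,0)$, the two congruences above give $\eta_\chi=-1$. This violates Proposition \ref{prop:even}.
\end{proof}

\section{The class $\theta$ and the construction of manifolds}\label{sec:sufficient}

We begin with a lemma in rational surgery. The arguments are the usual ones, cf.\ \cite{KM,Wall}; we need them in the presence of a small singular set.

\begin{lem}\label{lem:surgery}
Let $X$ be a compact, connected, oriented polyhedral rational homology manifold of dimension $n\geq5$, whose boundary is empty or a rational homology sphere. Assume that $X$ is smooth outside a subpolyhedron $Z$ of its interior with $\dim Z\leq n-4$, and that $n\leq6$ or $X$ is $\QQ$-acyclic. Let $x\colon\pi_1(X)\to\ZZ/m$ be onto, $m\geq1$. Then surgeries in the interior of $X\setminus Z$ turn $X$ into a space $X'$ with $H_i(X')=0$ for $0<i<n$, such that $x$ induces an isomorphism $\pi_1(X')\cong\ZZ/m$.
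\end{lem}
\begin{proof}
Put $V=X\setminus Z$. Since $Z$ does not locally disconnect $X$, the map $\pi_1(V)\to\pi_1(X)$ is onto. By duality $H_i(X,V)\cong H^{n-i}(Z)$, so $H_i(V)\to H_i(X)$ is onto for $i\leq3$. Surgeries on finitely many circles in the kernel of $x$ make both fundamental groups equal to $\ZZ/m$. Let $\widetilde V$ be the universal cover. The Hurewicz map of a simply-connected space is onto in degrees two and three. Using the transfer, we see that each class in $H_2(X)$ or $H_3(X)$ has a nonzero multiple represented by a sphere in $V$, whose lift has a class in $H_*(\widetilde V)$ invariant under deck transformations.

A nonzero class in $H_2(X)$ thus has a multiple represented by an embedded sphere, and after doubling the class its normal bundle is trivial. By Poincar\'e duality the sphere has nonzero intersection number with some cycle. So after surgery on it the belt sphere is rationally null-homologous, and $b_2$ has dropped by one. We repeat this until $b_2=0$. For $n\geq7$, none of the surgeries so far changes $b_i$ for $3\leq i\leq n-3$. By duality we are done unless $n=6$.

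Let $n=6$, and represent a multiple of a nonzero class in $H_3(X)$ by an immersed sphere $a$ as above. Its normal bundle is trivial since $\pi_2(SO(3))=0$. The class of its lift is invariant and the intersection form is skew, so the equivariant intersection number $\lambda(a,a)\in\ZZ[\ZZ/m]$ vanishes. The formulas of \cite[Theorem 5.2]{Wall} give $2\mu(a)=0$ for the self-intersection invariant, and then $\mu(a+a)=0$. By the same theorem $a+a$ is represented by an embedded sphere. It again has a dual class, so surgery on it lowers $b_3$ by two and changes neither $b_2$ nor the fundamental groups. Repeat.
\end{proof}

\begin{cor}\label{cor:theta4}
$\Theta_4=0$.
\end{cor}
\begin{proof}
A rational homology $4$-sphere has signature zero, so it bounds an oriented $5$-manifold. Apply Lemma \ref{lem:surgery} with $Z=\emptyset$ and $m=1$.
\end{proof}

For the rest of this section $\Gamma$ is an admissible $d$-valent torus graph and $S=S_\Gamma$. We orient $S$ and all simplices $\sigma_F$; this orients the links $S_F$. We use the augmented simplicial chain complex $\widetilde C_*(S;-)$, in which $\sigma_\Gamma$ has degree $-1$. For $G\subset F$ with $|G|=|F|-1$, let $[F:G]=\pm1$ be the coefficient of $\sigma_F$ in $\partial\sigma_G$.

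\begin{defn}
A \emph{$j$-system} consists of compact, orientable, $\QQ$-acyclic smooth manifolds with corners $Q_F$ of dimension $|F|$, one for each face with $|F|\leq j$, together with compatible identifications of the faces of $Q_F$ with the $Q_G$, $G\subset F$, and compatible collars.
\end{defn}

We orient these manifolds so that $Q_G$ appears in $\partial Q_F$ with the sign $[F:G]$. Given a $j$-system and a face with $|F|=j+1$, put
\[
\Sigma_F=\bigcup_{G\subsetneq F}Q_G.
\]
Near $Q_G$ this space is $Q_G\times\partial[0,1)^{|F|-|G|}$, so it is a closed smooth $j$-manifold after rounding corners. Each pair $(Q_G,\partial Q_G)$ has the rational homology of a disc modulo its boundary. Hence the homology of $\Sigma_F$ is computed by the simplicial cochain complex of $S_F$, with reversed grading, and $\Sigma_F$ is an oriented rational homology sphere. If it bounds a rational ball, then reintroducing the corners makes this ball a valid choice of $Q_F$.

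\begin{lem}\label{lem:obstruction}
For a $j$-system with $3\leq j<d$, the chain
\[
o=\sum_{|F|=j+1}\sigma_F\otimes[\Sigma_F]\ \in\ \widetilde C_{d-j-2}(S;\Theta_j)
\]
is a cycle. If it is a boundary, then a $(j+1)$-system exists.
\end{lem}
\begin{proof}
Let $|F'|=j+2$. For each $F\subset F'$ of valence $j+1$ take the collar $\Sigma_F\times[0,1]$, and glue these collars along the faces $Q_G$ in $\Sigma_F\times\{0\}$. The result is a compact $(j+1)$-manifold whose boundary is the disjoint union of the $[F':F]\,\Sigma_F$. After coning off its boundary components, its homology is computed by the cochain complex of $S_{F'}$, and so is that of a sphere. Hence $\sum_F[F':F][\Sigma_F]=0$, i.e.\ $\partial o=0$.

Let $|G|=j$. Replacing $Q_G$ by its interior connected sum with a rational homology sphere $\Sigma$ yields a new $j$-system, and changes $o$ by $\partial(\sigma_G\otimes[\Sigma])$. If $o$ is a boundary we can thus arrange that $o=0$. Then every $\Sigma_F$ bounds a rational ball.
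\end{proof}

Rational homology spheres of dimension at most two are spheres. So there is a $3$-system in which all $Q_F$ are discs. For $|F|=4$ the corresponding $\Sigma_F$ is a regular cell complex dual to $S_F$. In particular $S_F\cong\Sigma_F$ is a $3$-manifold, and Lemma \ref{lem:obstruction} justifies the following definition.

\begin{defn}\label{defn:theta}
The class $\theta(\Gamma)\in\widetilde H_{d-5}(S_\Gamma;\Theta_3)$ is the class of the cycle $\sum_{|F|=4}\sigma_F\otimes[S_F]$.
\end{defn}

\begin{prop}\label{prop:build}
If a $d$-system exists, then $\Gamma$ is realizable by a GKM manifold with connected stabilizers, which is simply-connected if $Q=Q_\Gamma$ is.
\end{prop}
\begin{proof}
Let $M$ be obtained from $Q\times T$ by dividing out $T_F$ over the interior of each $Q_F$. As the labels at each vertex form a basis, $M$ is a closed, orientable, smooth, locally standard $T$-manifold \cite{DJ,MP}. Its stabilizers are the tori $T_F$, and its graph is $\Gamma$. The group $\pi_1(M)$ is a quotient of $\pi_1(Q)\times\pi_1(T)$, in which the second factor dies because there is a fixed point.

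The vanishing of odd cohomology is the rational version of a theorem in \cite{MP}, and we recall the reason. Filter $M$ by the unions $M_j$ of orbits of dimension at most $j$. The first page of the spectral sequence for $H^*_T(M)$ is the complex with terms
\[
H_T^{*+j}(M_j,M_{j-1})=\bigoplus_{|F|=j}H^*(BT_F),
\]
whose differential is given by restriction maps with the signs $[F:G]$. Here $H^*(BT_F)$ is a polynomial ring on the vertices of $\sigma_F$. The complex splits into copies of the complexes $\widetilde C_*(S_F)$, one for each monomial that involves exactly the vertices of $\sigma_F$. By Lemma \ref{lem:admissible} it has homology only at $j=0$. So $H_T^*(M)\cong H^*_T(\Gamma)$ is free and concentrated in even degrees, and $H^{odd}(M)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}, sufficiency]
Start with the $3$-system of discs; for $d\leq3$ there is nothing more to do. Otherwise apply Lemma \ref{lem:obstruction} repeatedly. For $j=3$ the class of $o$ is $\theta(\Gamma)=0$. For $j=4$ it vanishes by Corollary \ref{cor:theta4}. For $j\geq5$ it lies in $\widetilde H_{d-j-2}(S;\Theta_j)$, which is zero by hypothesis and the universal coefficient theorem. So a $d$-system exists. For $d\geq5$ we make $Q$ simply-connected by Lemma \ref{lem:surgery}. Now apply Proposition \ref{prop:build}.
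\end{proof}

\section{Realizations with arbitrary stabilizers}

The following theorem includes the remaining half of Theorem \ref{thm:criterion}. Let $\overline\Theta_3$ be the quotient of $\Theta_3$ by the subgroup $\{0,[\RP^3]\}$.

\begin{thm}\label{thm:necessary}
Let $M$ be a GKM manifold whose graph $\Gamma$ is a $d$-valent torus graph.
\begin{enumerate}[(i)]
\item If all stabilizers of $M$ are connected, then $\theta(\Gamma)=0$.
\item In general, there are integral classes $z_i\in\widetilde H_{d-5}(S_\Gamma;\ZZ)$ and lens spaces $L_i$ such that $\theta(\Gamma)=\sum_iz_i\otimes[L_i]$ holds in $\widetilde H_{d-5}(S_\Gamma;\overline\Theta_3)$.
\end{enumerate}
\end{thm}

We first describe the orbit space. For a subtorus $K$, each component of $M^K$ is orientable, has vanishing odd cohomology, contains a fixed point, and has a connected graph. These are standard consequences of localization and of the Chang--Skjelbred lemma. At a fixed point the component is a coordinate subspace. So these components are exactly submanifolds $M_F\subset M^{T_F}$ with graph $F$, one for each face. We put $Q_F=M_F/T$.

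Let $x\in M$, let $F$ be the smallest face with $x\in M_F$, and put $j=|F|$. The identity component of the stabilizer $T_x$ is $T_F$. The normal space of $M_F$ at $x$ is a sum of $d-j$ complex lines, whose weights form a basis of the character group of $T_F$. Let $H_x$ be the kernel of the action of $T_x$ on these lines. Then $H_x$ is finite and $T_x=T_F\times H_x$. The slice representation is
\begin{equation}\label{eq:slice}
\CC^{d-j}\oplus\RR^j,
\end{equation}
where $T_F$ acts in the standard way on the first summand only, and $H_x$ acts on the second summand only. The latter action is faithful, and it preserves the orientation because $M$ is orientable and $T$ is connected. Hence $M/T$ is locally $[0,\infty)^{d-j}\times\RR^j/H_x$. In particular each $Q_F$ is an orientable orbifold with corners, and thus a rational homology manifold with boundary. We orient the $Q_F$ as in Section \ref{sec:sufficient}.

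The next lemma is known, see \cite{Bredon,AM}.

\begin{lem}\label{lem:acyclic}
Each $Q_F$ is $\QQ$-acyclic.
\end{lem}
\begin{proof}
By induction we may assume that $F=\Gamma$, that $d\geq1$, and that the claim holds for all proper faces. The Atiyah--Bredon sequence of $M$ is exact \cite{Bredon}. It ends with a surjection
\[
\bigoplus_{|G|=d-1}H^{*+d-1}(Q_G,\partial Q_G)\otimes H^*(BT_G)\longrightarrow H^{*+d}(Q_\Gamma,\partial Q_\Gamma).
\]
The source vanishes for $*<0$. So $H^i(Q_\Gamma,\partial Q_\Gamma)=0$ for $i<d$, and the claim follows by duality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:necessary}]
\emph{Step 1: faces of dimension at most four.} The quotient of $\RR^j$ by a finite subgroup of $SO(j)$ is a PL manifold for $j\leq3$. By Lemma \ref{lem:acyclic}, $Q_G$ is therefore a disc for $|G|\leq2$. For $|G|=3$ it is the connected sum of a disc and a rational homology $3$-sphere $N_G$. Let $|F|=4$. If we replace each three-dimensional face of $\partial Q_F$ by a disc, we obtain the cell complex dual to $S_F$. Hence
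\begin{equation}\label{eq:boundary}
[\partial Q_F]=[S_F]+\sum_{G\subset F,\ |G|=3}[F:G]\,[N_G].
\end{equation}

Call an interior point $x$ of $Q_F$ \emph{special} if $H_x$ fixes no nonzero vector of the summand $\RR^4$ in \eqref{eq:slice}. There are finitely many special points. Triangulate the orbifold $Q_F$. At all other points it is a PL manifold, possibly with boundary, since locally it is the product of an interval and a manifold of dimension three. The link of a special point is the oriented $3$-manifold $Y_x=S^3/H_x$, a rational homology sphere. Removing cone neighborhoods of the special points from the $\QQ$-acyclic space $Q_F$ shows that $[\partial Q_F]=\sum_x[Y_x]$. Together with \eqref{eq:boundary}, this proves that $\theta(\Gamma)$ is represented by
\begin{equation}\label{eq:special}
\sum_{|F|=4}\ \sum_{x\in Q_F\text{ special}}\sigma_F\otimes[Y_x].
\end{equation}
If all stabilizers are connected there are no special points, and (i) follows.

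\emph{Step 2: grouping the special points.} Let $x$ be a point on a special orbit. Put $H=H_x$, let $V=\RR^4$ be the corresponding $H$-module, and let $C$ be the component of $M^H$ through $x$. It is $T$-invariant, has codimension four, and has normal representation $V$. By \eqref{eq:slice} it contains points with finite stabilizer.

Let $y$ be any point of $C$, with slice $\CC^{d-j}\oplus\RR^j$. If $H$ acted nontrivially on one of the $d-j$ lines, then an open subset of $C$, and hence all of $C$, would be fixed by a circle. This is not the case, so $H\subset H_y$ and $V\subset\RR^j$. In particular $j\geq4$. If $j=4$, then $H_y$ acts trivially on $T_yC$ and hence on $C$. It follows that $H_y\subset H_x$, so $H_y=H$ and the orbit of $y$ is special. Thus the special points are partitioned into finitely many families. Each family consists of all points in which some $C/T$ meets the four-dimensional faces, and has a fixed group $H$ and a fixed module $V$. We treat the contribution of one family to \eqref{eq:special}.

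\emph{Step 3: $V$ has a one-dimensional real summand.} A subgroup of index at most two in $H$ then fixes a point of the unit sphere $S(V)$. The group $\pi_1(S(V)/H)$ is the quotient of $H$ by the subgroup generated by the elements with fixed points \cite{Armstrong}, so it has order at most two. By elliptization, $S(V)/H$ is $S^3$ or $\RP^3$. The family contributes zero with coefficients in $\overline\Theta_3$.

\emph{Step 4: $V$ has no such summand.} Then $V$ is a sum of two non-real characters of $H$. Choosing one character from each conjugate pair gives a $T$-invariant complex structure on the normal bundle of $C$. The quotient $L=S(V)/H$ is an oriented lens space, possibly $S^3$. At each point $x\in Q_F$ of the family we have $Y_x=\epsilon(x)L$, where $\epsilon(x)=\pm1$ compares the orientation of $Q_F$ with the complex orientation of $V$. The contribution of the family is $z\otimes[L]$, with the integral chain
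\[
z=\sum_{|F|=4}\ \sum_{x\in Q_F\cap(C/T)}\epsilon(x)\,\sigma_F .
\]
It remains to show that $z$ is a cycle. Let $|F'|=5$, and consider $I=Q_{F'}\cap(C/T)$. At a point $y$ over the interior of $Q_{F'}$ we have $\RR^5=V\oplus\RR$. The group $H_y$ preserves the orientation of $\RR^5$ and the complex structure of $V$, so it acts trivially on $\RR$. At a point of $I$ in the boundary of $Q_{F'}$, Step 2 and \eqref{eq:slice} show that $I$ is a half-line transverse to a four-dimensional face. So $I$ is a compact $1$-manifold. It is oriented by the orientations of $Q_{F'}$ and $V$, and its boundary points $x\in Q_F$ have the signs $[F':F]\,\epsilon(x)$. These signs add up to zero, and their sum is the coefficient of $\sigma_{F'}$ in $\partial z$.
\end{proof}

\begin{cor}\label{cor:pairing}
Let $\Gamma$ be a realizable torus graph of valence $d\geq6$. Then $\langle\xi,\theta(\Gamma)\rangle\in\{0,[\RP^3]\}$ for every $\xi\in H^{d-5}(S_\Gamma;\ZZ)$.
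\end{cor}
\begin{proof}
By Lemma \ref{lem:admissible} the class $\xi$ is torsion, so it vanishes on the integral classes $z_i$.
\end{proof}

\section{Graphs associated with rational homology spheres}

Let $Y$ be an oriented rational homology $3$-sphere. We write $cY$ for the cone on $Y$. Choose a compact connected oriented $4$-manifold $W$ with $\partial W=Y$. By connected sums with $\pm\CC P^2$ we arrange that its signature is zero.Put $A=W\cup_YcY$. This is a closed rational homology manifold which is smooth outside the cone point $*$.

\begin{prop}\label{prop:six}
For every $Y$ and every $m\geq2$ there is an admissible signed $6$-valent torus graph which is realizable with connected stabilizers if and only if $[Y]$ is divisible by $m$ in $\Theta_3$. For $Y=\RP^3$ and $m=2$ there is no such realization.
\end{prop}
\begin{proof}
Apply Lemma \ref{lem:surgery} to $X=S^1\times A$ and $Z=S^1\times\{*\}$, with $x$ pulled back from a surjection $\pi_1(S^1)\to\ZZ/m$. Triangulate the result with $Z$ as a subcomplex, and let $\Gamma$ be given by Lemma \ref{lem:cover}. Then $H_1(S_\Gamma;\ZZ)\cong\ZZ/m$ is generated by $Z$. The link of a $1$-simplex is $Y$ if the simplex lies in $Z$, and is $S^3$ otherwise. So $\theta(\Gamma)=\pm[Y]$ in $H_1(S_\Gamma;\Theta_3)\cong\Theta_3/m\Theta_3$, and Theorem \ref{thm:criterion} applies. The class $[\RP^3]$ is not divisible by two, because $2$ is not a square.
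\end{proof}

In this example $\theta$ comes from an integral class, so Corollary \ref{cor:pairing} says nothing. To rule out all realizations we let the singular set be a cycle only modulo $m$.

\begin{prop}\label{prop:seven}
Suppose that $m[Y]=0$ in $\Theta_3$, with $m\geq2$. Then there is an admissible signed $7$-valent torus graph $\Gamma_Y$, covering the graph of $\CC P^7$, with the following properties.
\begin{enumerate}[(i)]
\item For each $4$-valent face $F$, the manifold $S_F$ is $S^3$ or $\pm Y$.
\item There is a class $\xi\in H^2(S_{\Gamma_Y};\ZZ)$ with $\langle\xi,\theta(\Gamma_Y)\rangle=\pm[Y]$.
\end{enumerate}
\end{prop}
\begin{proof}
By assumption there is a compact oriented $4$-manifold $U$, bounded by $m$ copies of $Y$, such that the space $K$ obtained by attaching $m$ copies of $cY$ is a rational homology $4$-sphere. Attaching $m$ copies of $W$ to $U$ instead gives a closed manifold of signature zero, by Novikov additivity. It bounds an oriented $5$-manifold $D$. Glue $D$ to the cone $cK$ along $U$:
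\[
\widehat D=cK\cup_UD .
\]
This is an oriented rational homology $5$-manifold. Its boundary consists of $m$ equally oriented copies of $A$. It is smooth outside the union of the $m$ segments that join the apex of $cK$ to the cone points of these copies.

Let $P$ be an oriented $2$-sphere with $m$ open discs removed. Identify each component of $\partial P$ with $S^1$, respecting the boundary orientation, and form
\[
X=(S^1\times\widehat D)\cup_{\partial P\times A}(P\times A).
\]
This is a closed, connected, oriented rational homology $6$-manifold. It is smooth outside the $2$-complex $Z$ that consists of $P\times\{*\}$ and the products of $S^1$ with the $m$ segments. Let $\gamma=S^1\times\{\text{apex}\}$. Then $Z\setminus\gamma$ is a copy of the interior of $P$, and along it $X$ is locally $\RR^2\times cY$. With the orientation coming from $P$, the complex $Z$ is an integral $2$-chain with $\partial Z=m\gamma$.

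The projections to the first factors map $X$ onto the complex $S^1\cup_{\partial P}P$. The first homology of this complex is $\ZZ/m\oplus\ZZ^{m-1}$, with the torsion generated by $S^1$. So there is a class $x\in H^1(X;\ZZ/m)$ with $x(\gamma)=1$. By Lemma \ref{lem:surgery}, surgeries away from $Z$ turn $X$ into a rational homology sphere, on which we still have a class $x$ with $x(\gamma)=1$. Triangulate it with $Z$ and $\gamma$ as subcomplexes, and let $\Gamma_Y$ be given by Lemma \ref{lem:cover}.

The $4$-valent faces of $\Gamma_Y$ correspond to the $2$-simplices. Their links are $\pm Y$ for the simplices in $Z$, and $S^3$ for all others. This proves (i), and shows that $\theta(\Gamma_Y)$ is represented by $\pm Z\otimes[Y]$. Let $\tilde x$ be an integral cochain lifting $x$, and let $\xi$ be the class of the integral cocycle $\frac1m\delta\tilde x$. The value of this cocycle on $Z$ is
\[
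\tfrac1m\,\tilde x(\partial Z)=\tilde x(\gamma)\equiv1\pmod m .
\]
As $m[Y]=0$, this proves (ii).
\end{proof}

We can now give the

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $Y$ has an orientation reversing diffeomorphism, then $2[Y]=0$. So in all cases Proposition \ref{prop:seven} provides a graph $\Gamma_Y$. If $Y$ bounds a rational ball, then $\theta(\Gamma_Y)=0$ by property (i), and Theorem \ref{thm:criterion} shows that Condition 2 holds. Clearly Condition 2 implies Condition 1. If $\Gamma_Y$ is realizable, then $[Y]\in\{0,[\RP^3]\}$ by property (ii) and Corollary \ref{cor:pairing}. The second possibility would make $2\,|H_1(Y;\ZZ)|$ a square, which is impossible for odd order. Hence $[Y]=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(i) The lens space $Y=L(5,2)$ has an orientation reversing diffeomorphism, since $2^2\equiv-1\pmod5$. It bounds no rational ball, since $5$ is not a square. So $\Gamma_Y$ is not realizable. Its product with the graph of $(\CC P^1)^{d-7}$ is a signed torus graph whose complex is an iterated suspension of $S_{\Gamma_Y}$, so the product is admissible. It has $\Gamma_Y$ as a face $F$, and for a realization $M$ the submanifold $M_F$ would realize $\Gamma_Y$.

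(ii) Hedden, Kim and Livingston \cite{HKL} construct topologically slice knots of order two in the smooth concordance group. Let $Y$ be the double branched cover of one of them. Then $H_1(Y;\ZZ)$ has odd order, $2[Y]=0$, and $Y$ bounds a topological rational homology ball $B$. They prove that the knot is not smoothly slice by showing that the Heegaard Floer correction terms of $Y$ do not vanish identically on any metabolizer of the linking form. This obstruction applies to every smooth rational ball, see \cite{OS}: the spin$^c$ structures that extend over such a ball form a conjugation invariant coset of a metabolizer, and for odd order this coset contains the spin structure. So the graph $\Gamma_Y$, constructed with $m=2$, is not realizable.

It remains to run the construction of Section \ref{sec:sufficient} with topological manifolds. Extend the $3$-system of discs by taking $Q_F=D^4$ or $Q_F=\pm B$ for $|F|=4$. For $m=2$ the complex $Z$ is a closed surface, so each $1$-simplex lies in zero or two of its $2$-simplices. Hence for $|F|=5$ the rational homology $4$-sphere $\Sigma_F$ is a union of discs and zero or two copies of $B$. Its signature and, by additivity, its Kirby--Siebenmann invariant vanish. It therefore bounds an oriented topological $5$-manifold \cite{FQ}. Surgery on circles and $2$-spheres is available for topological manifolds of dimension at least five \cite{KS,FQ}, so the proof of Lemma \ref{lem:surgery} makes this manifold $\QQ$-acyclic. We obtain a topological $5$-system.

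The proof of Lemma \ref{lem:obstruction} uses only collars and connected sums, so it holds with the topological rational homology cobordism groups as coefficients. The two remaining obstructions lie in reduced homology groups of $S_{\Gamma_Y}$ of degrees $0$ and $-1$, which vanish. So there is a topological $7$-system, and surgery on circles and $2$-spheres makes $Q$ simply-connected. The proof of Proposition \ref{prop:build} now yields the required topological manifold.
\end{proof}

\end{document}
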